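\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareRobustCommand{\Be}{\text{\fontencoding{OT2}\fontfamily{wncyr}\upshape\selectfont B}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\tor}{\mathfrak t}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
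\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The $qDE$ at finite equivariant parameters]{The quantum differential equation at finite equivariant parameters: Stokes bases, exceptional collections, and Gram matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cotti and Varchenko proved that the Stokes bases of the equivariant quantum differential equation ($qDE$) of $\PP^{n-1}$ come from exceptional collections, and that the Stokes matrices are their Gram matrices. In their theorem the equivariant parameters $\la$ tend to zero together with the Planck constant. We keep $\la$ fixed. We treat $\PP^{n-1}$ for all $\la$, and any Fano manifold $X$ with an action of a torus $T$ for all $\la$ with isolated zeros on $X$.

Away from the turning points, every Stokes basis is an exceptional basis of the integral equivariant $K$-theory, and the Stokes matrix is its Gram matrix.

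If $\la$ is a complex multiple of a real vector, then Stokes bases exist in all directions outside a closed countable set, and they come from full exceptional collections of infinite length in $\DD^b_T(X)$. No assumption is made on the non-equivariant derived category of $X$.

The condition on $\la$ cannot be dropped: for $\PP^2$ there is an open set of parameters and directions for which no Stokes basis exists.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $X$ be a complex Fano manifold, and let an algebraic torus $T$ act on $X$ with a finite number $N$ of fixed points. The equivariant quantum differential equation ($qDE$) of $X$ is the system
\begin{equation}\label{qde}
\partial_aY=-w\;a*_{\tau,\la}Y,\qquad a\in H^2_T(X,\C).
\end{equation}
Here $\partial_a$ differentiates in $\tau\in H^2_T(X,\C)$, the equivariant parameter $\la$ lies in $\tor=\operatorname{Lie}T$, and $w=1/\hbar$. By means of the equivariant Gamma class, each $F\in K_T(X)$ determines a solution $Y_F$, see Section \ref{sec2}.

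For $X=\PP^{n-1}$, G.\,Cotti and A.\,Varchenko \cite{CV1}, building on \cite{TV1}, proved that the Stokes bases have the form $(Y_{E_1},\dots,Y_{E_n})$ for $T$-full exceptional collections $(E_1,\dots,E_n)$, and that the Stokes matrices are Gram matrices of the equivariant Euler pairing $\chi^T$. They extended this to Grassmannians in \cite{CV2}. In those papers $w=1$, the equivariant parameter $z$ is bounded, and the quantum parameter tends to infinity. By homogeneity this is the limit $w\to\infty$ with $\la=z/w$. Thus their theorem describes the Stokes phenomenon of \eqref{qde} at $\la=0$.

In this paper $w\to\infty$ with $\la$ fixed. There is then no differential equation in $w$, and infinitely many exponentials take part in the Stokes phenomenon.

\subsection{}
We call $\la$ \emph{regular} if no tangent weight at a fixed point vanishes on it. We call $x=(\tau,\la)$ \emph{simple} if $a*_x$ has $N$ distinct eigenvalues for some $a\in H^2_T(X,\C)$, that is, if $x$ is not a turning point of \eqref{qde}. The point $x$ is \emph{admissible} in each of the following cases:
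\begin{enumerate}
\item[(A)] $\la$ is regular and $x$ is simple;
\item[(B)] $\la$ is a regular complex multiple of a cocharacter, and $\tau$ lies outside a countable union of locally closed hypersurfaces;
\item[(C)] $X=\PP^{n-1}$, $T$ is the diagonal torus $(\C^*)^n$ or its subtorus with $\la_1=0$, the point $x$ is simple, and $\la$ is arbitrary.
\end{enumerate}
Case (B) occurs for every $X$. Case (A) covers a dense open set of points $x$ if $H^2_T(X)$ separates the fixed points, as it does for flag varieties $G/P$ and toric Fano manifolds.

Near an admissible point the $qDE$ has a distinguished formal solution
\begin{equation}\label{formal}
\widehat R\,e^{-wU},\qquad \widehat R=\sum_{k\ge0}R_k(x)w^{-k},\qquad U=\diag(u_1,\dots,u_N).
\end{equation}
It is defined in Section \ref{sec3}. For regular $\la$ it is the analytic continuation of Givental's asymptotic solution, normalized by Stirling's series at the large radius limit. A \emph{Stokes basis} at $x$ in a direction $\theta\in\R$ is a fundamental solution $Y$ such that $Ye^{wU}$ has the Gevrey-1 asymptotic expansion $\widehat R$ in a sector $|\arg w-\theta|<\frac\pi2+\eps$, uniformly near $x$. It is unique by Watson's lemma. Let $\Lambda$ be the character lattice of $T$ and $A=\Z[\Lambda]$. The \emph{height} of a pair $(i,\nu)\in\{1,\dots,N\}\times\Lambda$ is
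\begin{equation}\label{height}
h_{i,\nu}=-\im\big(e^{\ii\theta}(u_i(x)-2\pi\ii\,\nu(\la))\big).
\end{equation}

\subsection{}
The first result holds for complex $\la$ in arbitrary position.

\begin{theorem}\label{thm1}
Let $x$ be admissible.
\begin{enumerate}
\item There is a countable set of Stokes directions such that a Stokes basis in the direction $\theta$ exists if and only if $\theta$ lies outside its closure.
\item Every Stokes basis equals $(Y_{e_1},\dots,Y_{e_N})$ for an $A$-basis $e$ of $K_T(X)$. This basis is exceptional: if $G_{ij}=\chi^T(e_i,e_j)$, then $e^\nu$ occurs in $G_{ij}-\delta_{ij}$ only if $h_{i,\nu}<h_{j,0}$.
\item The Stokes basis in the direction $\theta-\pi$ is given by the dual basis $e^\vee$, defined by $\chi^T(e_i,e_j^\vee)=\delta_{ij}$. The Stokes matrix is the Gram matrix: $Y_e=Y_{e^\vee}\,G(e^{2\pi\ii w\la})$.
\end{enumerate}
\end{theorem}

We call $\la$ \emph{collinear} if $e^{\ii\ph_0}\la\in\tor_\R$ for some $\ph_0\in\R$. For $T=\C^*$ this is no restriction. For $\PP^{n-1}$ with $\la_1=0$ it says that $\la_1,\dots,\la_n$ lie on a real line in $\C$. The second result is the main one.

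\begin{theorem}\label{thm2}
Let $x$ be admissible and $e^{\ii\ph_0}\la\in\tor_\R$. The Stokes directions can accumulate only at $\ph_0+\frac\pi2+\pi\Z$. If $\theta$ is outside this set and is not a Stokes direction, then the Stokes basis is $(Y_{E_1},\dots,Y_{E_N})$, where the objects
\[
E_i\otimes\nu,\qquad 1\le i\le N,\quad\nu\in\Lambda,
\]
form a full exceptional collection in $\DD^b_T(X)$, for a total order refining the order by height.
\end{theorem}

For $\la=0$ such a collection is a $T$-full exceptional collection in the sense of \cite{CV1}. So the theorem of \cite{CV1} is the point $\la=0$ of case (C), where we use it as the initial condition. For $\la\ne0$ the twists of different $E_i$ are interlaced, and $E_i$ need not be exceptional in $\DD^b(X)$; skyscraper sheaves occur. Cases (A) and (B) do not depend on \cite{CV1}.

One would like Theorem \ref{thm2} for all complex $\la$ and generic $\theta$. The third result shows that this statement is false.

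\begin{theorem}\label{thm3}
Let $X=\PP^2$. There is $\tau_0$ with the following property. For $(\tau,\la)$ near $(\tau_0,(0,0,3))$, no Stokes basis exists in any direction $\theta$ such that $\re(e^{\ii\theta}\la_3)$ lies strictly between $\re(e^{\ii\theta}\la_1)$ and $\re(e^{\ii\theta}\la_2)$. Hence, unless $\la_1,\la_2,\la_3$ lie on a real line, the Stokes directions are dense in an interval.
\end{theorem}

Two questions are not settled here. For non-collinear $\la$ we do not know whether the bases of Theorem \ref{thm1} always lift to exceptional collections. For general $X$ we say nothing about non-regular $\la$. In particular, we do not claim that $\DD^b(X)$ has a full exceptional collection.

\subsection{}
The non-equivariant prototype of these statements is Dubrovin's conjecture \cite{Dub}, refined in \cite{GGI,CDG}; see \cite{HKLS} for recent progress. For fixed $\la\neq0$ the closest earlier result known to us is due to H.\,Fuji, K.\,Iwaki, M.\,Manabe and I.\,Satake \cite[Section 6]{FIMS}. Following an idea of H.\,Iritani, they proposed an equivariant Dubrovin conjecture in this regime, and showed by exact WKB analysis that a Stokes multiplier of $\PP^1$ equals $\chi^T(\OO,\OO(1))$. In physics the $\la_a$ are the twisted masses \cite{GMN,KM}.

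The solutions $Y_F$ come from \cite{Iri1,CIJ}. The \Be-Theorem of \cite{CV1}, extended to partial flag varieties in \cite{TV2}, identifies them with hypergeometric solutions of the $qDE$ and $qKZ$ equations. Our proof that they have no poles is an orbifold variant of the localization formula for shift operators \cite{MO,Iri2}; compare the pole cancellation in \cite{AO}. The factorization formalism of Section \ref{sec3} is a matrix version of the analytic stability data of M.\,Kontsevich and Y.\,Soibelman \cite{KS}. The use of a Riemann--Hilbert problem follows Dubrovin's isomonodromy method. The construction in Section \ref{sec6} is modelled on the windows of D.\,Halpern-Leistner \cite{HL} and on stable envelopes \cite{MO}. Infinite equivariant exceptional collections on toric stacks appear in \cite{BO}.

\subsection{}
Section \ref{sec2} introduces the solutions $Y_F$. In Section \ref{sec3} we define frames, which are bases of a completed $K$-theory with the right asymptotics in a narrow sector. In Section \ref{sec4} we deduce Theorem \ref{thm1} from the existence of frames, and in Section \ref{sec5} we construct them. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec6} and \ref{sec7}. Appendix \ref{app} contains the cancellation of poles. The letters $C,c$ denote positive constants, which may change from line to line.

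\section{The equivariant $qDE$ and the morphism \texorpdfstring{\Be}{B}}\label{sec2}

\subsection{Cohomology and $K$-theory}
The Bia{\l}ynicki-Birula cells \cite{BB} pave $X$ by $T$-modules. Hence $H^\bullet_T(X,\C)$ is free of rank $N$ over $\C[\tor]$, and the structure sheaves of the cell closures form an $A$-basis of $K_T(X)$. The pairing $\chi^T(E,F)=\sum(-1)^k[\Ext^k_X(E,F)]\in A$ is perfect, because the class of the diagonal lies in $K_T(X)\otimes_AK_T(X)$.

We fix a homogeneous basis of $H_T^\bullet(X,\C)$. Let $\mu$ be the diagonal matrix of its complex degrees minus $\frac12\dim X$, and let $(\,,)$ be the Poincar\'e pairing. Put $c_1=c_1^T(TX)$. For a fixed point $p$, the notation $\alpha\in T_p$ means that $\alpha$ runs over the tangent weights at $p$, with multiplicities. Put
\[
c_p=\sum_{\alpha\in T_p}\alpha,\qquad \mathsf e_p=\prod_{\alpha\in T_p}\alpha,\qquad\Delta_p=[p]/\mathsf e_p .
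\]

\subsection{The topological-enumerative solution}
Define $L=L(\tau,\la,w)$ by
\[
(a,Lb)=(a,e^{-w\tau}b)-\sum_{d\ne0}e^{\tau\cdot d}\Big\langle a,\frac{e^{-w\tau}b}{w^{-1}+\psi}\Big\rangle^T_{0,2,d}.
\]
It solves \eqref{qde}, and $(L(-w)a,L(w)b)=(a,b)$, see \cite{Giv1,CIJ}. Write $\tau=\tau^0+c_1\log s$. Since $X$ is Fano, $c_1*=\sum_ls^lM_l$ is a polynomial in $s$, with $M_0=c_1\cup$. We have $L=(\sum_ks^kL_k)e^{-w\tau}$, where $L_0=1$ and
\begin{equation}\label{rec}
kL_k+w[M_0,L_k]=-w\sum_{l\ge1}M_lL_{k-l}.
\end{equation}
On compact sets the operator on the left has an inverse of norm $O(1/k)$ for large $k$. So, locally in $(\tau^0,\la,w)$, the series converges for all $s$ after multiplication by one polynomial in $w\la$. The poles of $L_k$ lie on the divisors
\begin{equation}\label{poles}
l+w(c_p-c_{p'})(\la)=0,\qquad 1\le l\le k.
\end{equation}

\subsection{The morphism \texorpdfstring{\Be}{B}}
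The variable $w$ lives on the universal cover of $\C^*$. For $F\in K_T(X)$ put
\[
\Be(F)=(2\pi w)^{-\frac{\dim X}2}\sum_p\Delta_p\;F|_p(e^{2\pi\ii w\la})\prod_{\alpha\in T_p}w^{-w\alpha(\la)}\,\Gamma(1+w\alpha(\la)),\qquad Y_F=L\,\Be(F).
\]
Clearly $Y_{e^\nu F}=e^{2\pi\ii w\nu(\la)}Y_F$. For a row $F=(F_1,\dots,F_N)$ we write $Y_F$ for the matrix with columns $Y_{F_i}$.

\begin{theorem}\label{entire}
The solution $Y_F$ is an entire function of $(\tau,\la,\log w)$. Moreover,
\begin{gather}
Y_F(\tau,\la,w)=w^\mu\,Y_F(\tau+c_1\log w,w\la,1),\label{hom}\\
Y_F(x,e^{2\pi\ii}w)=Y_{F\otimes\omega_X[\dim X]}(x,w),\label{mono}\\
\big(Y_E(x,e^{\pi\ii}w),Y_F(x,w)\big)=\chi^T(E,F)(e^{2\pi\ii w\la}).\label{pair}
\end{gather}
\end{theorem}

\begin{proof}
Identity \eqref{hom} follows from the dimension axiom, and \eqref{mono} from the definition. By the unitarity of $L$ and the formula $\Gamma(1+t)\Gamma(1-t)=\pi t/\sin\pi t$, the left side of \eqref{pair} is the value of $\sum_pE^*|_pF|_p/\prod_{\alpha\in T_p}(1-e^{-\alpha})$ at $e^{2\pi\ii w\la}$. This sum is $\chi^T(E,F)$ by localization. The absence of poles is proved in Appendix \ref{app}.
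\end{proof}

\section{Frames and Stokes factors}\label{sec3}

\subsection{Completions}
Fix $x=(\tau,\la)$ and a norm on $\Lambda_\R$. For $\ph\in\R$ let $A_\ph$ be the ring of series $\sum n_\nu e^\nu$ with $n_\nu\in\Z$ such that, for some $C,c$,
\[
|n_\nu|\le C^{1+|\nu|},\qquad \im(e^{\ii\ph}\nu(\la))\ge c|\nu|-C\quad\text{whenever }n_\nu\ne0 .
\]
For a given series this condition is open in $(\la,\ph)$. The series converges at $e^{2\pi\ii w\la}$ when $\arg w$ is near $\ph$ and $|w|$ is large. So $Y_F$ is defined there for $F\in K_T(X)\otimes_AA_\ph$. Note that
\begin{equation}\label{cap}
A_\ph\cap A_{\ph+\pi}=A,\qquad\text{and}\qquad A_\ph=A\ \text{ if }\ e^{\ii\ph}\la\in\tor_\R .
\end{equation}

Let $U=\diag(u_1,\dots,u_N)$ be holomorphic near $x$. A \emph{charge} is a triple $\gamma=(i,j,\nu)$. Let $\mathbf e_\gamma$ be $e^\nu$ times the matrix unit $\mathbf e_{ij}$, and put
\[
|\gamma|=1+|\nu|,\qquad Z_\gamma=u_i-u_j-2\pi\ii\,\nu(\la).
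\]
Charges are added by the rule $(i,j,\nu)+(j,k,\nu')=(i,k,\nu+\nu')$, and $Z$ is additive. The \emph{direction} of $\gamma$ is the angle $\theta$, modulo $2\pi$, with $e^{\ii\theta}Z_\gamma(x)>0$. For a series $S=1+\sum n_\gamma\mathbf e_\gamma$, the \emph{charges of $S$} are those with $n_\gamma\neq0$, and
\[
\widetilde S:=e^{-wU}S(e^{2\pi\ii w\la})e^{wU}=1+\sum n_\gamma e^{-wZ_\gamma}\mathbf e_{ij}.
\]

For an interval $I$ of length less than $\pi$, possibly a point, let $\GG_I$ be the set of such series with $n_\gamma\in\Z$ and $|n_\gamma|\le C^{|\gamma|}$, whose charges have directions in $I$ and satisfy $|Z_\gamma(x)|\ge c|\gamma|$. Let $\GG(\ph)$ be the union of the $\GG_I$ over compact $I\subset(\ph-\frac\pi2,\ph+\frac\pi2)$. Thus the condition on the charges of $S\in\GG(\ph)$ is
\begin{equation}\label{small}
\re(e^{\ii\ph}Z_\gamma(x))\ge c|\gamma| .
\end{equation}
It is open in $(x,\ph)$. It implies that $S$ has entries in $A_\ph$ and that $\widetilde S=1+O(e^{-c|w|})$ for $\arg w$ near $\ph$.

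\begin{lemma}\label{factor}
The set $\GG_I$ is a group. If $I$ is the disjoint union of intervals $I'$ and $I''$, then each $S\in\GG_I$ is uniquely a product $S'S''$ with $S'\in\GG_{I'}$, $S''\in\GG_{I''}$. The charges of $S'$ and $S''$ are sums of charges of $S$.
\end{lemma}

\begin{proof}
Let $\ph$ be the midpoint of $I$ and $m(\gamma)=\re(e^{\ii\ph}Z_\gamma(x))$. Consider series without constant term, supported on charges with direction in $I$ and $m(\gamma)\ge c|\gamma|$. The norm $\sum|n_\gamma|e^{-rm(\gamma)}$ is submultiplicative on them. It is finite for large $r$ exactly when the coefficients grow at most exponentially, and it then tends to $0$ as $r\to\infty$. So $S$ is inverted by the geometric series.

Let $P'$ be the projection onto the charges with direction in $I'$. The equation $f=-P'((1+f)(S-1))$ is solved by iteration, with integer coefficients. Then $1+f\in\GG_{I'}$ and $(1+f)S\in\GG_{I''}$. Uniqueness follows from $\GG_{I'}\cap\GG_{I''}=\{1\}$.
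\end{proof}

\subsection{Frames}

\begin{defi}
Let $\Psi=(\Psi_1,\dots,\Psi_N)$ be an orthonormal basis of the cohomology, holomorphic near $x$. A \emph{frame} at $(x,\ph)$ with data $(U,\Psi)$ is an $A_\ph$-basis $F$ of $K_T(X)\otimes_AA_\ph$ such that
\[
R_F:=Y_F\,e^{wU}\longrightarrow\Psi\qquad\text{as }|w|\to\infty,
\]
uniformly for parameters near $x$ and $\arg w$ near $\ph$. A frame on an interval is a row of series that is a frame at each point of the interval. The point $x$ is \emph{framed} if frames with the same data exist for all $\ph$.
\end{defi}

Being a frame is an open condition on $(x,\ph)$. By \eqref{mono} it suffices to consider $\ph\in[0,2\pi]$, so the framed points form an open set. If $F$ is a frame and $S\in\GG(\ph)$, then $FS$ is a frame, since $R_{FS}=R_F\widetilde S$.

\begin{lemma}\label{unique}
Let $F,F'$ be frames at $(x,\ph)$. After permuting the $F'_j$ and multiplying them by elements $\pm e^\nu$, their data coincide. If the data coincide, then $F'=FS$ with $S\in\GG(\ph)$.
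\end{lemma}

\begin{proof}
Write $F'=FS$. The matrix $e^{-wU}S(e^{2\pi\ii w\la})e^{wU'}$ tends to the orthogonal matrix $\Psi^{-1}\Psi'$. Each entry is a series $\sum n_\nu e^{-wZ_\nu}$ with distinct holomorphic functions $Z_\nu$. For a dense set of $(x',\ph')$ near $(x,\ph)$, the numbers $\re(e^{\ii\ph'}Z_\nu(x'))$ are distinct, tend to $+\infty$, and vanish only if $Z_\nu\equiv0$. The term with the smallest of them dominates the others. Hence they are all nonnegative, and the limit is the coefficient of the term with $Z_\nu\equiv0$, if there is one, and zero otherwise.

An orthogonal integer matrix is a signed permutation matrix. This proves the first claim. If the data coincide, then for each charge of $S$ we have $Z_\gamma\not\equiv0$ and $\re(e^{\ii\ph'}Z_\gamma(x'))\ge0$ near $(x,\ph)$. By the open mapping theorem $Z_\gamma(x)\ne0$. Varying $\ph'$, we get $\re(e^{\ii\ph}Z_\gamma(x))>0$. Since $S$ has entries in $A_\ph$, inequality \eqref{small} follows.
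\end{proof}

Let $x$ be framed. Finitely many of the bounded functions $R_F$ cover a punctured neighbourhood of $w=\infty$, and their differences are exponentially small. By the Ramis--Sibuya theorem \cite{LR}, all $R_F$ have a common Gevrey-1 asymptotic expansion $\widehat R$, uniformly near $x$. This defines the formal solution \eqref{formal}. By Lemma \ref{unique} it is canonical up to permutations and signs of the columns and shifts $u_i\mapsto u_i-2\pi\ii\nu(\la)$.

\subsection{Stokes factors}
Let $x$ be framed. Then there is a frame on every closed interval of length less than $\pi$. Indeed, let $F$ and $FS$ be frames on $[\ph_1,\ph_2]$ and $[\ph_2,\ph_3]$, with $\ph_3-\ph_1<\pi$. Cut $S=S'S''$ at a direction in $(\ph_3-\frac\pi2,\ph_1+\frac\pi2)$, the smaller directions being in $S'$. Then $FS'=(FS)S''^{-1}$ is a frame on $[\ph_1,\ph_3]$, and we conclude by compactness.

Given $\theta$, choose frames $F'$ on $[\theta-\frac\pi2,\theta]$ and $F''$ on $[\theta,\theta+\frac\pi2]$. Write
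\begin{equation}\label{three}
F''=F'S,\qquad S=S_-S_\theta S_+,
\end{equation}
where the three factors have directions $<\theta$, $=\theta$ and $>\theta$. The frame $F'$ is unique up to a factor with directions $<\theta$, and $F''$ up to a factor with directions $>\theta$. So $S_\theta$ and
\[
F^\theta:=F'S_-=F''S_+^{-1}S_\theta^{-1}
\]
do not depend on the choices. The two expressions show that $F^\theta$ is a frame on $(\theta-\frac\pi2,\theta+\frac\pi2)$.

\begin{defi}
We call $S_\theta$ the \emph{Stokes factor}, its charges \emph{active}, and $\theta$ a \emph{Stokes direction} if $S_\theta\ne1$.
\end{defi}

\begin{lemma}\label{sector}
Let $\theta<\theta'\le\theta+\frac\pi4$ and $I=[\theta,\theta')$. Then $F^{\theta'}=F^\theta S_I$ with $S_I\in\GG_I$. Every active charge with direction in $I$ is a sum of charges of $S_I$. The charges of $S_I$ with the least $|Z_\gamma(x)|$ are active.
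\end{lemma}

\begin{proof}
The same $F',F''$ in \eqref{three} serve for all directions near $\theta$. By the uniqueness in Lemma \ref{factor} and compactness, $S_I\in\GG_I$, and for $\theta''\in I$ the middle factor of $S_I$ at $\theta''$ is $S_{\theta''}$. Both claims now follow from Lemma \ref{factor}, since a sum of several charges with directions in $I$ has larger $|Z|$ than each summand.
\end{proof}

\section{Stokes matrices as Gram matrices}\label{sec4}

\subsection{Singularities of the Borel transform}
Let $x$ be framed, and put
\[
B(x,\zeta)=\sum_{k\ge0}R_k(x)\frac{\zeta^{k+1}}{(k+1)!}.
\]

\begin{lemma}\label{borel}
Let $\gamma$ be active at $x=(\tau,\la)$. There are points $x_l=(\tau,\la_l)\to x$ and $\zeta_l\in\C^*$ such that $B(x_l,\cdot)$ does not continue analytically along $[0,\zeta_l]$, and
\[
\arg\zeta_l\to\arg Z_\gamma(x),\qquad\limsup|\zeta_l|\le|Z_\gamma(x)|.
\]
\end{lemma}

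\begin{proof}
Let $\theta$ be the direction of $\gamma$. We may assume that $|Z_\gamma(x)|$ is minimal among the charges of $S_\theta$. We first show that $\gamma$ is active at all $x'$ near $x$. The matrix $S$ of \eqref{three} also serves at $x'$. Compute modulo the charges $\gamma'$ with $\re(e^{\ii\theta}Z_{\gamma'}(x))>|Z_\gamma(x)|$; this is compatible with the construction in Lemma \ref{factor}. Then $S_\pm$ have finitely many charges, whose directions stay away from $\theta$, and all products of terms of $S_\theta-1$ vanish. So $\gamma$ occurs in a Stokes factor at $x'$ with the same coefficient.

It remains to prove the following. Suppose that $\nu\mapsto\nu(\la)$ is injective, and let $\zeta_0$ be the value of $Z_\gamma(x)$ of least modulus among the charges of $S_\theta$. Then $B$ does not continue along $[0,\zeta_0]$. Rotating $w$ and $\zeta$, we assume $\theta=0$.

For large $r$, the function $R=R_{F^0}$ extends to a bounded holomorphic function on $\re w\ge r$. It equals $R_{F'}\widetilde S_-$ for $\im w\le0$, and $R_{F''}\widetilde S_+^{-1}\widetilde S_0^{-1}$ for $\im w\ge0$. Indeed, in both expressions all the charges satisfy $\re(wZ)\ge\re w\,\re Z$. Hence $w^{-2}R$ is the Laplace transform of
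\[
b(\zeta)=\frac1{2\pi\ii}\int_{r-\ii\infty}^{r+\ii\infty}R(w)\,e^{w\zeta}\,\frac{dw}{w^2},\qquad\zeta\ge0 .
\]
On the real axis, $w^{-2}R$ and the truncated Laplace transform of $B$ have the same Gevrey-1 expansion, so they differ by $O(e^{-cw})$. Therefore $b=B$ for small $\zeta>0$.

Split the integral at $w=r$ and expand $\widetilde S_-$ and $\widetilde S_+^{-1}\widetilde S_0^{-1}$. We get integrals of $R_{F'}$ or $R_{F''}$ against $e^{w(\zeta-Z)}w^{-2}$, and we examine them near the segment $(0,\zeta_0]$.
\begin{itemize}
\item For the terms with $\re Z>\zeta_0+1$, turn the contours to $[r,+\infty)$. Their sum is holomorphic. Finitely many terms remain.
\item If $Z\notin\R$, the integrand decays exponentially, and the term is holomorphic.
\item If $Z\in\R$, including the constant term $Z=0$, the term is analytic at real $\zeta\ne Z$. To see this, tilt the contour slightly to the left or to the right.
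\end{itemize}
So $b$ is analytic on $(0,\zeta_0)$, and only the terms with $Z=\zeta_0$ can be singular at $\zeta_0$. They occur only in the upper integral. Turning its contour to $[r,+\infty)$, we find
\[
\lim_{\zeta\uparrow\zeta_0}(\zeta-\zeta_0)\,b''(\zeta)=\frac1{2\pi\ii}\,\Psi\sum_{Z_\gamma(x)=\zeta_0}n_\gamma\mathbf e_{ij},
\]
where $n_\gamma$ are the coefficients of $S_0$. Each pair $(i,j)$ occurs at most once, so the limit is not zero.
\end{proof}

\subsection{Stokes bases}

\begin{prop}\label{stokes}
Let $x$ be framed. The following are equivalent:
\begin{enumerate}
\item there is a Stokes basis in the direction $\theta$;
\item there are no Stokes directions near $\theta$;
\item there is a frame $e$ on the closed interval $[\theta-\frac\pi2,\theta+\frac\pi2]$.
\end{enumerate}
In this case $Y_e$ is the Stokes basis, and assertions \textup{(2), (3)} of Theorem \ref{thm1} hold.
\end{prop}

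\begin{proof}
If (1) holds, then for all $x'$ near $x$ the function $B(x',\cdot)$ continues to one fixed sector around the ray $e^{-\ii\theta}\R_{>0}$, see \cite{LR}. So (2) follows from Lemma \ref{borel}. If (2) holds, Lemma \ref{sector} shows that in \eqref{three} we have $S_\theta=1$ and that the directions of $S_\pm$ stay away from $\theta$. Then $F^\theta$ is a frame on the closed interval. If (3) holds, then $Y_e$ is a Stokes basis, since $R_e$ has the Gevrey-1 expansion $\widehat R$.

Consider the matrix of $e$ in an $A$-basis of $K_T(X)$. Its inverse over $A_\ph$ is locally constant in $\ph$ as a formal series, hence constant. By \eqref{cap} both matrices have entries in $A$. So $e$ is a basis of $K_T(X)$.

By \eqref{pair}, the columns of $R_{e^\vee}(w)$ are dual to those of $R_e(e^{\pi\ii}w)$. As $\Psi$ is orthonormal, $e^\vee$ is a frame on $[\theta-\frac{3\pi}2,\theta-\frac\pi2]$ with the same data. We have $e=e^\vee G$, so $G\in\GG(\theta-\frac\pi2)$ by Lemma \ref{unique}. This says that $\im(e^{\ii\theta}Z_\gamma)>0$ for the charges $\gamma=(i,j,\nu)$ of $G$, that is, $h_{i,\nu}<h_{j,0}$.
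\end{proof}

In the same way the left dual basis $e\,(G^\dagger)^{-1}$ gives the Stokes basis in the direction $\theta+\pi$. Here $\dagger$ is transposition combined with $e^\nu\mapsto e^{-\nu}$.

\section{Existence of frames}\label{sec5}

We construct frames in an initial region of values of $\tau$, and then continue them in $\tau$ with $\la$ fixed.

\subsection{Frames near the large radius limit}
Let $\la$ vary in a small compact neighbourhood of a regular point, and let $\tau=\tau^0+c_1\log s$ with $|\tau^0|\le1$. For small $s$ the quantum product has idempotents close to the $\Delta_p$. Write the corresponding eigenvalue of $c_1*$ as $c_p+s\,\partial_sv_p$, with $v_p=O(s)$. Put
\[
W_p=e^{w(\tau|_p+v_p)}L\Delta_p=\sum_{k\ge0}s^kW_{p,k}(w).
\]
We use the following theorem of Givental \cite[Section 2]{Giv1}, \cite[Section 3]{Giv2}: \emph{the rational functions $W_{p,k}$ are regular at $w=\infty$, and the series $\mathsf e_p^{1/2}W_p|_{w=\infty}$ are the orthonormalized idempotents.}

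For small $\delta>0$ let $\Sigma$ be the set of $w$ with $|w|\ge1$ and $\operatorname{dist}(w\alpha(\la),\Z)\ge\delta$ for all tangent weights $\alpha$. It contains a circle centred at $0$ in every annulus $r\le|w|\le r+1$ with $r\ge1$. Far from $0$, the components of its complement have diameter less than $1$.

\begin{lemma}\label{bound}
We have $|W_{p,k}(w)|\le C^{k+1}$ on $\Sigma$. Hence, for small $s$, the function $W_p$ tends uniformly to $W_p|_{w=\infty}$ as $w\to\infty$ in $\Sigma$.
\end{lemma}

\begin{proof}
Let $\kappa$ run over the numbers $|(c_p-c_{p'})(\la)|$. For a small fixed $\eps$, each unit interval in $[1,\infty)$ contains an $r$ with $|l-r\kappa|\ge\eps\kappa$ for all $\kappa$ and all $l\ge1$. On $|w|=r$, the recursion \eqref{rec} in the basis $\Delta_p$ gives
\[
|L_k|\le C^{k+1}\prod_\kappa\prod_{l\ge1}\max\Big(1,\frac r{|l-r\kappa|}\Big)\le C^{k+1}e^{Cr}.
\]
Indeed, for each $\kappa$ at most one $l$ has $|l-r\kappa|<\frac12$, and it contributes at most $2r^2/\eps$. The other factors contribute at most $\prod_{j\ge1}\max(1,2r/j)^2\le e^{4r}$.

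Theorem \ref{entire} for $F=[\OO_p]$ shows that $L\Delta_p/\prod_{\alpha\in T_p}\Gamma(-w\alpha(\la))$ has no poles. So $L_k\Delta_p\prod_{\alpha\in T_p}\sin(\pi w\alpha(\la))$ is entire in $w$. By the maximum principle it is bounded by $C^{k+1}e^{C|w|}$ everywhere. The coefficients of $e^{wv_p}$ obey the same bound. Thus $|W_{p,k}|\le C^{k+1}e^{C|w|}$ on $\Sigma$.

A polar divisor of $L_k\Delta_p$ has both the form $w\alpha(\la)=j$ and the form \eqref{poles}, which forces $|j|\le Ck$. So the poles of $W_{p,k}$ lie inside a circle contained in $\Sigma$ of radius $O(k+1)$. On this circle and at the points of $\Sigma$ inside it, the last estimate gives the claim. Outside it we apply the maximum principle, as $W_{p,k}$ is regular at infinity.
\end{proof}

For a regular $\xi\in\tor_\R$, let $C_p$ be the Bia{\l}ynicki-Birula cell whose tangent weights at $p$ are those with $\alpha(\xi)>0$. Since $c_1$ is ample,
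\begin{equation}\label{moment}
c_{p'}(\xi)<c_p(\xi)\qquad\text{for fixed points }p'\in\overline C_p,\ p'\ne p .
\end{equation}

\begin{prop}\label{seedA}
Let $\la$ be regular. For $\ell$ large and $|\tau^0|<1$, the point $(\tau^0-\ell c_1,\la)$ is framed, with
\[
u_p=\tau|_p+v_p-\sum_{\alpha\in T_p}\alpha(\la)\big(\log\alpha(\la)-1\big).
\]
If $e^{\ii\ph}\la=\xi$ is real, then for large $\ell$ the classes $[\OO_{\overline C_p}]$ form a frame at $\ph$, up to factors $\pm e^\nu$.
\end{prop}

\begin{proof}
Fix $\ph$ and write $e^{\ii\ph}\la=\xi+\ii\eta$ with $\xi,\eta\in\tor_\R$. The zero locus $X^\eta$ of $\eta$ is smooth, and $\xi$ is regular for it. Let $C_p$ be the cells of $X^\eta$; they satisfy \eqref{moment}. If $\alpha(\eta)\ne0$, then $1-e^{-\alpha}$ is a unit of $A_\ph$. Put
\[
F_p=[\OO_{\overline C_p}]\prod_{\alpha\in T_p,\ \alpha(\eta)\ne0}(1-e^{-\alpha})^{-1},\qquad\text{so that}\qquad F_p|_p=\prod_{\alpha\in T_p,\ \alpha(\eta)=0,\ \alpha(\xi)<0}(1-e^{-\alpha}).
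\]
The matrix $(F_p|_{p'})$ is triangular. Its determinant agrees, up to a unit of $A_\ph$, with that of the cell basis of $K_T(X)$ for a regular vector close to $\xi$. So $F$ is a basis. We have
\[
Y_{F_p}=\sum_{p'\in\overline C_p}W_{p'}\,e^{-w(\tau|_{p'}+v_{p'})}\Big[(2\pi w)^{-\frac{\dim X}2}F_p|_{p'}(e^{2\pi\ii w\la})\prod_{\alpha\in T_{p'}}w^{-w\alpha(\la)}\Gamma(1+w\alpha(\la))\Big].
\]

Let $w\in\Sigma$ and let $\arg w$ be near $\ph$. Take first $p'=p$. The number $w\alpha(\la)$ is near the negative axis exactly for the weights occurring in $F_p|_p$. For those weights we use
\[
(1-e^{-2\pi\ii t})\,\Gamma(1+t)=-2\pi\ii\,e^{-\pi\ii t}/\Gamma(-t).
\]
Stirling's formula then shows that the bracket is asymptotic to $\mathsf e_p^{1/2}\exp(w\sum\alpha(\log\alpha-1))$, with the branches $\ph+\arg\alpha(\la)\in[-\pi,\pi)$ at the given $\la$. For $p'\ne p$ the bracket is $O(e^{C|w|})$, with $C$ independent of $\ell$. By \eqref{moment}, the ratio of this term to the previous one is $O(e^{(C-c\ell)|w|})$.

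So for large $\ell$, Lemma \ref{bound} gives $Y_{F_p}e^{wu_p}\to\mathsf e_p^{1/2}W_p|_{w=\infty}$ on $\Sigma$. The maximum principle and Theorem \ref{entire} remove the restriction $w\in\Sigma$. The interval of $\arg w$ on which this holds does not depend on $\ell$, so finitely many $\ph$ suffice for $[0,2\pi]$. A change of branches is compensated by multiplying $F_p$ by $\pm e^\nu$.
\end{proof}

\subsection{Frames for $\PP^{n-1}$ near $q=\infty$}
Let $H=c_1^T(\OO(1))$, so that the coordinate hyperplanes have classes $H+\la_a$. Adding a linear function of $\la$ to $\tau$ only multiplies $Y_F$ by an exponential, so we take $\tau=H\log q$. The eigenvalues of $H*$ are the roots $y_j$ of $\prod_a(y+\la_a)=q$. Put
\begin{equation}\label{uP}
u_j=\sum_a\big(y_j+\la_a-\la_a\log(y_j+\la_a)\big),\qquad\text{where}\quad\sum_a\log(y_j+\la_a)=\log q .
\end{equation}
Then $q\,\partial_qu_j=y_j$. Let $\Psi_j$ be the orthonormalized idempotents.

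The variables of \cite{CV1} are related to ours by $w=1$, $z=\la$ and $q=e^{-\pi\ii n}q_{\rm CV}$. The solution attached there to $F$ is $(2\pi)^{\frac{n-1}2}e^{\pi\ii\sum z_a}Y_F$. By \eqref{hom}, the results of \cite[Sections 7.6, 7.7, 8, 10.5]{CV1} read as follows.

\emph{For $q>0$ and $\theta$ outside a discrete set, there is a $T$-full exceptional collection $E$ such that, for suitable logarithms in \eqref{uP} and signs of $\Psi_j$, and for each $z$ in a dense set,
\begin{equation}\label{cv}
Y_{E_j}(\tau,z/w,w)\,e^{wu_j(\tau,z/w)}\longrightarrow\Psi_j(\tau,0)
\end{equation}
in a sector $|\arg w-\theta|\le\frac\pi2+\eps$. For $n=3$ and $\theta=0$ one can take $E=(\OO(-1),\OO,\OO(1))$, where $\OO(k)$ corresponds to $\log y=\frac13(\log q-2\pi\ii k)$ at $\la=0$.}

\begin{prop}\label{seedC}
Let $\theta$ and $E$ be as above, and suppose that the numbers $\im(e^{\ii\theta}y_j)$ are distinct at $\la=0$. For every $\la$ and all large $q>0$, the point $(\tau,\la)$ is framed, and $[E]$ is a frame on $[\theta-\frac\pi2,\theta+\frac\pi2]$.
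\end{prop}

\begin{proof}
We first show that \eqref{cv} is uniform for small $\la=z/w$. By \eqref{hom}, for fixed $z$ the function $f(w)=Y_F(\tau,z/w,w)$ satisfies
\[
f'=(-c_1*_{\tau,\la}+\mu/w)f .
\]
The eigenvalues $\epsilon_j=\sum_a(y_j+\la_a)$ of $c_1*$ are distinct for small $\la$, and $\epsilon_j=\frac d{dw}\big(wu_j(\tau,z/w)\big)$. In the basis $\Psi$ the matrix of the system is $-\diag(\epsilon_j)+V/w$, where $V=\Psi^{-1}(\mu+\la\partial_\la)\Psi$. This matrix $V$ is antisymmetric, because the Poincar\'e pairing is homogeneous. So a gauge transformation $1+O(1/w)$ reduces the system to $-\diag(\epsilon_j)+O(w^{-2})$, uniformly for small $\la$.

Take $\eps$ small and $K$ large, and consider the domain
\[
\Sigma_z=\big\{w:\ |\arg(e^{-\ii\theta}w-K(1+|z|))|<\tfrac\pi2+\eps\big\}.
\]
On it $\la$ is small. We write Levinson's integral equations for $e^{wu_j}f$. The $j$-th component is integrated along $w+e^{\ii\theta}\R_{\ge0}$. Each other component is integrated along a path from $w$ to infinity in $\Sigma_z$ whose direction is within $2\eps$ of $\theta\pm\frac\pi2$, with the sign for which the kernel decays exponentially. For large $K$ the integral operator is a contraction on bounded holomorphic functions. We obtain a solution $e^{-wu_j}(\Psi_j+O(1/|w|))$, with a constant independent of $z$ and locally uniform in $\tau$.

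For fixed $z$, a solution with these asymptotics in a sector of opening greater than $\pi$ is unique. So it equals $Y_{E_j}$ for a dense set of $z$, and $Y_{E_j}$ satisfies the estimate for all $z$ by continuity. If $\la$ is small, $|w|$ is large and $|\arg w-\theta|\le\frac\pi2+\frac\eps2$, then $w\in\Sigma_{w\la}$. Thus $[E]$ is a frame on $[\theta-\frac\pi2,\theta+\frac\pi2]$ at $(\tau,0)$. By \eqref{pair} its dual basis is a frame on the preceding interval of length $\pi$. So $(\tau,0)$ and all nearby points are framed. Finally, by \eqref{hom}, the points $(\tau,\la)$ and $(\tau+c_1\log r,r\la)$, $r>0$, have the same frames.
\end{proof}

\subsection{Continuation of frames}

\begin{lemma}\label{RH}
Let $U$ be holomorphic on a connected open set $\mathcal V$ of parameters. Let $\ph_0<\dots<\ph_K=\ph_0+2\pi$, and let $F_0,\dots,F_K$ be rows of series with $F_0=F_K\otimes\omega_X[\dim X]$. Suppose that at every point of $\mathcal V$, for $1\le k\le K$,
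\begin{itemize}
\item $F_{k-1}$ is a basis over $A_\ph$ for all $\ph\in[\ph_{k-1},\ph_k]$;
\item $F_k=F_{k-1}S_k$ with $S_k\in\GG(\ph_k)$.
\end{itemize}
If the $F_{k-1}$ are frames on $[\ph_{k-1},\ph_k]$ with exponents $U$ at one point of $\mathcal V$, then they are so at every point.
\end{lemma}

\begin{proof}
Take a small ball in $\mathcal V$. For large $r$, the matrices $\widetilde S_k-1$ are small in $L^2\cap L^\infty$ on the rays $\arg w=\ph_k$, $|w|\ge r$. So the Riemann--Hilbert problem $\Xi_+=\Xi_-\widetilde S_k$, $\Xi(\infty)=1$ is solved by a Neumann series, holomorphically in $x$. The jumps are holomorphic and exponentially close to $1$ in sectors, so $\Xi\to1$ uniformly as $w\to\infty$.

The functions $R_{F_k}\Xi^{-1}$ glue to a single-valued holomorphic function for large $|w|$. Its Laurent coefficients are holomorphic in $x$. Suppose that the $F_k$ are frames at a point of the ball. Then near that point the coefficients of positive powers of $w$ vanish, and the constant term is orthonormal. These identities hold on the whole ball, so the $F_k$ are frames on it. The lemma follows by connectedness.
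\end{proof}

\begin{lemma}\label{gap}
Consider a compact path of points $(\tau,\la)$, with $\la$ fixed, which starts at a framed point and along which $U$ continues analytically. Suppose there is $\rho>0$ such that $|Z_\gamma|\ge\rho$ for all active charges, on every initial segment consisting of framed points. Then all points of the path are framed.
\end{lemma}

\begin{proof}
Suppose the path is framed up to a point $x$. Put $\ph_k=k\pi/4$ and $F_k=F^{\ph_k}$ for $0\le k\le8$. By Lemma \ref{sector}, the charges of $S_k=S_{[\ph_{k-1},\ph_k)}$ satisfy $|Z_\gamma(x)|\ge\rho$ and $\re(e^{\ii\ph_k}Z_\gamma(x))\ge\frac12|Z_\gamma(x)|$. Let $x'$ move along the path while $|u_i(x')-u_i(x)|\le\rho/8$ for all $i$. Since $\la$ is fixed, $Z_\gamma$ changes by at most $\rho/4$, however large $\gamma$ is. So
\[
\re(e^{\ii\ph_k}Z_\gamma(x'))\ge\tfrac14|Z_\gamma(x)|\ge c|\gamma| .
\]
Lemma \ref{RH} applies to a neighbourhood of this arc. Finitely many such steps cover the path.
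\end{proof}

\begin{prop}\label{framed}
Every admissible point is joined to the region of Proposition \ref{seedA} \textup(in cases \textup{(A), (B))} or of Proposition \ref{seedC} \textup(in case \textup{(C))} by a path of framed points with $\la$ fixed.
\end{prop}

\begin{proof}
At a framed point, \eqref{qde} gives $a*\Psi_i=(\partial_au_i)\Psi_i$. So $U$ is continued by integrating eigenvalues.

\emph{Case} (B). The functions $u_i$ extend to the universal cover of the set of $\tau$ with semisimple quantum product. The numbers $\nu(\la)$ form a discrete group. So the zero sets of those $Z_\gamma(\cdot,\la)$ that do not vanish identically form a locally finite family of hypersurfaces. On a compact path avoiding them, the nonzero values $|Z_\gamma|$ are bounded below. Apply Lemma \ref{gap}.

\emph{Cases} (A) \emph{and} (C). Let $x=(\tau,\la)$ be simple. Choose $\tau_1$ generically near a point of the initial region, and put $a=\tau-\tau_1$. Then $a*_x$ has distinct eigenvalues. On the complex line $\tau_1+ta$ the eigenvalues of $a*$ are therefore distinct outside a discrete set. After moving $\tau_1$ slightly, we join it to $\tau$ within the line by a path avoiding this set. By Lemmas \ref{borel} and \ref{gap}, it suffices to continue $\widehat R$ along the path with a bound $|R_k|\le C^{k+1}k!$, uniform for nearby $\la$.

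Write $\widehat R=\Psi\sum P_kw^{-k}$ and $\Omega=\Psi^{-1}\partial_t\Psi$. The matrix $\Omega$ is antisymmetric, and
\[
\partial_tP_k+\Omega P_k=-[\partial_tU,P_{k+1}].
\]
This expresses the off-diagonal part of $P_{k+1}$ through $P_k$. The diagonal part of the next equation expresses the derivative of the diagonal of $P_{k+1}$ through its off-diagonal part. Hence the $P_k$ continue along the path. Take a closed disc $|t-t_1|\le\delta\le1$ on which the eigenvalues are distinct, and put $m_k=\sup(\delta-|t-t_1|)^k|P_k(t)|$. Cauchy's inequality gives $(\delta-|t-t_1|)^{k+1}|\partial_tP_k|\le e(k+1)m_k$. Integrating along radii, we get
\[
m_{k+1}\le C(k+1)\,m_k+|P_{k+1}(t_1)| .
\]
So a Gevrey-1 bound at the centre gives one on the disc of half the radius. The bound holds at the initial point, and finitely many discs cover the path.
\end{proof}

Propositions \ref{framed} and \ref{stokes} prove Theorem \ref{thm1}.

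\section{Stokes bases as full exceptional collections}\label{sec6}

\subsection{Exceptional collections with prescribed heights}
Let $\DD=\DD^b_T(X)$, and let $\Hom^\bullet$ denote morphisms of all degrees in $\DD$. Thus $\Hom^\bullet(E\otimes\nu,F)$ is the $\nu$-weight space of $\Ext^\bullet_X(E,F)$. It vanishes for all but finitely many $\nu$. Its Euler characteristic, written $\chi(E\otimes\nu,F)$, is the coefficient of $e^\nu$ in $\chi^T(E,F)$.

Fix $\xi\in\tor_\R$ and an auxiliary total order $\prec$ on the set of $N$ indices, unrelated to their numbering. Given $h\in\R^N$, put $h_{i,\nu}=h_i+\nu(\xi)$. For $a=(i,\nu)$ and $b=(j,\nu')$ write $a<b$ if $h_a<h_b$, or if $h_a=h_b$ and $i\prec j$. Put $E_a=E_i\otimes\nu$. The heights \eqref{height} have this form, with $\xi=2\pi\re(e^{\ii\theta}\la)$.

\begin{defi}
A sequence $E_1,\dots,E_N$ is an \emph{$h$-collection} if the $E_a$ generate $\DD$ as a triangulated category, $\Hom^\bullet(E_a,E_a)=\C$, and $\Hom^\bullet(E_a,E_b)=0$ for $a\ne b$ unless $a<b$. A basis of $K_T(X)$ is \emph{$h$-exceptional} if it satisfies the corresponding conditions for $\chi$.

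A sequence $F_1,\dots,F_N$ is a \emph{$\xi$-flag} if the following holds. Let $\DD_k$ be generated by the $F_i\otimes\nu$ with $i\le k$. Then $\DD_N=\DD$, and in the Verdier quotient $\DD/\DD_{k-1}$
\begin{equation}\label{flag}
\Hom^\bullet(F_k,F_k)=\C,\qquad\Hom^\bullet(F_k\otimes\nu,F_k)=0\quad\text{for }\nu\ne0,\ \nu(\xi)\ge0 .
\end{equation}
\end{defi}

An $h$-collection gives a full exceptional collection for any total order refining $<$. The notion of a $\xi$-flag does not involve $h$, and it does not change when $\xi$ is multiplied by a positive number.

\begin{lemma}\label{lift}
\begin{enumerate}
\item An $h$-collection, numbered in any way, is a $\xi$-flag.
\item Let $F$ be a $\xi$-flag, and let $e$ be an $h$-exceptional basis with $e_k\in[F_k]+\sum_{i<k}A[F_i]$ for all $k$. Then $e=[E]$ for an $h$-collection $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $E_1,\dots,E_{k-1}$ satisfy the conditions on morphisms in the definition of an $h$-collection. Let $\CC$ be generated by their twists $E_b$. Let $\CC_<$ and $\CC_>$ be generated by those with $b<(k,0)$ and $b>(k,0)$. Since $\Hom^\bullet(\CC_>,\CC_<)=0$, each $K\in\CC$ fits into a triangle $K_>\to K\to K_<$. We claim that
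\begin{equation}\label{quot}
\Hom^\bullet(P,\CC_<)=0=\Hom^\bullet(\CC_>,Q)\quad\Longrightarrow\quad\Hom_\DD^\bullet(P,Q)=\Hom_{\DD/\CC}^\bullet(P,Q).
\end{equation}
A morphism that vanishes in the quotient factors through some $K\in\CC$, hence through $K_>$, and so is zero. A morphism in the quotient is a roof $P\to Q'\leftarrow Q$, where the second arrow has a cone $K\in\CC$. The first arrow lifts to the fibre $Q''$ of $Q'\to K_<$, and the triangle $Q\to Q''\to K_>$ splits. So the roof comes from $\DD$. This proves \eqref{quot}.

Now let an object $E_k$ satisfy
\begin{equation}\label{orth}
\Hom^\bullet(E_k,\CC_<)=0=\Hom^\bullet(\CC_>,E_k).
\end{equation}
Then \eqref{quot} applies to $P=E_k\otimes\nu$ with $\nu(\xi)\ge0$ and to $Q=E_k$. So $E_k$ satisfies \eqref{flag} in $\DD$ if and only if it does in $\DD/\CC$. This proves (1).

For (2) we construct $E_k$ by induction, with $\CC=\DD_{k-1}$. Let $\mathcal B$ be the set of $b>(k,0)$ for which there is a chain $b=b_0<\dots<b_l$ with
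\[
\Hom^\bullet(E_{b_j},E_{b_{j+1}})\ne0,\qquad\Hom^\bullet(E_{b_l},F_k)\ne0 .
\]
This set is finite. Indeed, there are finitely many possibilities for $b_l$, and for each step up to twist. Any $N$ consecutive steps repeat an index, so they raise the height by at least a fixed positive number. Since all heights in the chain are at least $h_k$, its length is bounded.

Let $F'$ be the left mutation of $F_k$ through the finite exceptional collection $(E_b)_{b\in\mathcal B}$. An object $E_b$ with $b>(k,0)$ and $b\notin\mathcal B$ has no morphisms to $F_k$ or to this collection. Hence $\Hom^\bullet(\CC_>,F')=0$. Symmetrically, the right mutation $E_k$ of $F'$ through a suitable finite set of $E_b$ with $b<(k,0)$ satisfies $\Hom^\bullet(E_k,\CC_<)=0$. It keeps the first property, since $\Hom^\bullet(\CC_>,\CC_<)=0$. Thus $E_k$ satisfies \eqref{orth} and is isomorphic to $F_k$ in $\DD/\CC$. We obtain an $h$-collection $E$ with $[E_k]\in[F_k]+\sum_{i<k}A[F_i]$.

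Finally we show by induction that $[E_k]=e_k$. The difference $v=[E_k]-e_k$ is a finite sum $\sum n_be_b$ over pairs $b=(i,\nu)$ with $i<k$. We have $\chi(e_b,v)=0$ for $b>(k,0)$, and $\chi(v,e_b)=0$ for $b<(k,0)$. Suppose $v\ne0$. A maximal $b$ in its support has $\chi(e_b,v)=n_b$, so the whole support lies below $(k,0)$. A minimal $b$ then gives $n_b=\chi(v,e_b)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{cells}
Let $\xi$ be regular, and number the fixed points so that $c_p(\xi)$ does not decrease. Then the sheaves $\OO_{\overline C_p}$ form a $\xi$-flag.
\end{lemma}

\begin{proof}
The union $X_k$ of the first $k$ cells is closed by \eqref{moment}. We show by induction that $\DD_k$ consists of the complexes supported on $X_k$. By the inductive hypothesis, $\DD/\DD_{k-1}=\DD^b_T(X\setminus X_{k-1})$. The cell $C=C_{p_k}$ is closed in $X\setminus X_{k-1}$, and it is a $T$-module with $\xi$-positive weights. An equivariant coherent sheaf supported on $C$ has a finite filtration by $\OO_C$-modules. Each of these has a finite resolution by sums of sheaves $\OO_C\otimes\nu$. This gives the inductive step.

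In the quotient, $\Ext^\bullet(\OO_C,\OO_C)=\C[C]\otimes\bigwedge^\bullet\mathcal N$ as a $T$-module, where $\mathcal N$ is the normal space of $C$ at $p_k$. All weights of this module are $\xi$-negative, apart from that of the constants. This is \eqref{flag}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Changing $\ph_0$ by a multiple of $\pi$, we may assume that $\theta$ lies in $J=(\ph_0-\frac\pi2,\ph_0+\frac\pi2)$. Put $\xi=e^{\ii\ph_0}\la$. For $\theta\in J$ the vector $2\pi\re(e^{\ii\theta}\la)$ is a positive multiple of $\xi$. At a framed point $(\tau,\la)$ define the \emph{depths} $d_i=\re(e^{\ii\ph_0}u_i)$. Since $\xi$ is real,
\[
\re(e^{\ii\ph_0}Z_{(i,j,\nu)})=d_i-d_j\qquad\text{for every }\nu .
\]
Together with \eqref{cap} and Lemma \ref{unique}, this gives the following fact.

\smallskip
$(*)$ \emph{Frames at $\ph_0$ are bases of $K_T(X)$. The elements of $\GG(\ph_0)$ are unitriangular matrices over $A$. Two frames $e,e'$ at $\ph_0$ satisfy $e'_j\in e_j+\sum_{d_i>d_j}Ae_i$.}
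\smallskip

Let $I$ be an interval as in Lemma \ref{sector} with closure in $J$. Then $S_I\in\GG(\ph_0)$ has finitely many charges, and a sum of them has fewer than $N$ terms. So $I$ contains finitely many Stokes directions. This proves the first assertion.

Call $\tau$ \emph{good} if for some $\theta\in J$ the Stokes basis is the class of an $h$-collection, where $h$ is given by \eqref{height}. This then holds for every Stokes basis with direction in $J$. Indeed, number the given collection by decreasing depth. It is a $\xi$-flag by Lemma \ref{lift}(1). Any other such Stokes basis is exceptional for its own heights, by Theorem \ref{thm1}. Both bases are frames at $\ph_0$, so $(*)$ and Lemma \ref{lift}(2) apply.

Goodness is locally constant on the set of framed points. Indeed, at a framed point choose a direction in $J$ that is not a Stokes direction. The corresponding basis $e$ remains the Stokes basis at all nearby $\tau$. If $e$ lifts to a collection for the heights at one of these points, then by Lemma \ref{lift} it does for the heights at any other.

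By Proposition \ref{framed}, it remains to find good points in the initial regions. Let $\la$ be regular and $\tau=\tau^0-\ell c_1$, with $\ell$ large. Then $d_p=-\ell c_p(\xi)+O(1)$, so a numbering by decreasing depth is as in Lemma \ref{cells}. By Proposition \ref{seedA}, the classes of that $\xi$-flag, suitably twisted and shifted, form a frame at $\ph_0$. By $(*)$ and Lemma \ref{lift}(2), the point $\tau$ is good.

For $\PP^{n-1}$ and large $q$, Proposition \ref{seedC} gives a Stokes basis that is the class of a $T$-full exceptional collection. Such a collection is a $\xi$-flag for every $\xi$: this is Lemma \ref{lift}(1) for $\xi=0$, when \eqref{flag} holds for all $\nu$. Lemma \ref{lift}(2) applies again. \qed

\section{Dense Stokes directions for $\PP^2$}\label{sec7}

\subsection{A Stokes basis near a turning point}
Take $\la=(0,0,3)$ and $\ph_0=0$. Then $y^2(y+3)=q$ and $u=3y+3-3\log(y+3)$. For $q>4$ there is one positive root $y_0$ and two conjugate roots $y_\pm$, with $\im y_+<0$. Put
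\[
o=[\OO],\qquad a=[\OO(-1)],\qquad b=e^{\la_1+\la_2}[\OO(1)].
\]
By Proposition \ref{seedC}, for large $q$ these classes form the Stokes basis in the direction $0$. Their exponents are $u_0,u_-,u_+$, with the principal value of $\log(y+3)$. The twist in $b$ does not change $u_+$ at this $\la$.

At $q=4$ we have $y_0=1$ and $y_\pm=-2$, so
\[
u_0=6-3\log4>0,\qquad u_\pm=-3 .
\]
Since $q\,\partial_qu_\pm=y_\pm$, the heights satisfy $h_-<h_0=0<h_+$ for all $q>4$. The Gram matrix $G$ of $(a,o,b)$ is unitriangular, and its characters satisfy $\nu(\la)\le0$. So $G\in\GG(-\frac\pi2)$ and $(G^\dagger)^{-1}\in\GG(\frac\pi2)$ for all $q>4$. Apply Lemma \ref{RH} to this basis and its two duals. It shows that $(a,o,b)$ is the Stokes basis for all $q>4$.

The form
\[
\langle e,f\rangle=\chi^T(e,f)-\chi^T(e,o)\,\chi^T(o,f)
\]
descends to $K_T(X)/Ao$. The character of $H^0(\OO(1))$ is $\sum e^{-\la_k}$, and we find
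\[
\langle a,a\rangle=\langle b,b\rangle=1,\quad\langle b,a\rangle=0,\quad\langle a,b\rangle=-1-g,\qquad g:=e^{\la_1-\la_3}+e^{\la_2-\la_3}.
\]

The difference $v=u_+-u_-$ is asymptotic to a nonzero multiple of $(q-4)^{3/2}$, and $\arg v=-\frac\pi2$ for $q>4$. Move $q$ clockwise on a small circle around $4$ until $\arg v=-\frac{3\pi}2$. Call the end point $q_1$. All points of the arc are framed, by the proof of Proposition \ref{framed}. In its interior the depths satisfy $d_0>d_->d_+$. By $(*)$, every frame at $\ph_0$ there has the form
\[
(o,a',b'),\qquad a'\equiv a,\quad b'\equiv b+fa\pmod{Ao},\qquad f\in A.
\]
Choose a Stokes basis $e$ at $q_1$ in a direction close to $0$. It is also a frame at nearby points, so it has this form.

We claim that $f=1$. At $q_1$ the difference $h_--h_+$ is positive and small, while $\nu(\la)\in3\Z$. The restriction on heights in Theorem \ref{thm1}(2) is inherited by $\langle\,,\rangle$. So all characters of $\langle a',b'\rangle=f-1-g$ have $\nu(\la)<0$. All characters of $\langle b',a'\rangle=f^*$ have $\nu(\la)\le0$, so those of $f$ have $\nu(\la)\ge0$. Hence $f=1$, and
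\begin{equation}\label{gram2}
\begin{pmatrix}\langle a',a'\rangle&\langle a',b'\rangle\\\langle b',a'\rangle&\langle b',b'\rangle\end{pmatrix}=\begin{pmatrix}1&-g\\1&1-g\end{pmatrix}.
\end{equation}

Let $q_0$ lie slightly beyond $q_1$ on the circle, and put $\tau_0=H\log q_0$. Then $e$ is a Stokes basis at all points near $(\tau_0,(0,0,3))$. At this point
\begin{equation}\label{depths}
d_0>d_+>d_- .
\end{equation}

\subsection{Proof of Theorem \ref{thm3}}
Let $(\tau,\la)$ and $\theta$ be as in the theorem, and suppose that a Stokes basis $e'$ exists. The angle $\theta$ is close to $-\frac\pi2$ modulo $\pi$. Passing to dual bases, we may assume that $\ph=\theta+\frac\pi2$ is close to $0$. Put $\eta=2\pi\im(e^{\ii\ph}\la)$ and $\nu_k=\la_k-\la_3\in\Lambda$ for $k=1,2$. Then $\eta$ is small, and the hypothesis says that $\nu_1(\eta)\,\nu_2(\eta)<0$.

The bases $e,e'$ are frames at $\ph$, and $e^\vee,e'$ are frames at $\ph-\pi$. So the Gram matrix $G$ of $e$ factors as
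\[
G=S'S'',\qquad S'\in\GG(\ph-\pi)\cap GL_3(A),\quad S''\in\GG(\ph)\cap GL_3(A).
\]
Put $D_i=\re(e^{\ii\ph}u_i)$ for $i\in\{0,-,+\}$; these numbers are close to the depths \eqref{depths}. Let $P_i$ be the projection of $A$ onto the span of the $e^\nu$ with $D_i+\nu(\eta)\ge0$, and let $P=\diag(P_i)$ act on $A^3$. The matrices $S''^{\pm1}$ preserve the image of $P$, and $S'^{\pm1}$ preserve its kernel. Therefore $PGP$ is a bijection of $PA^3$.

We take two Schur complements. First, $G_{00}=1$. Since $\eta$ is small compared with $D_0-D_\pm$, we have $P_0G_{0j}P_j=G_{0j}P_j$ for $j=\pm$. By \eqref{gram2}, the first complement is
\[
\begin{pmatrix}P_-&-P_-gP_+\\P_+P_-&P_+(1-g)P_+\end{pmatrix}.
\]
Since $D_+>D_-$, we have $P_+P_-=P_-$. So the second complement is the operator $1-Qg$ on $P_+A$, where $Q=P_+-P_-$. It must be bijective.

The operator $Q$ projects onto the characters in the strip $-D_+\le\nu(\eta)<-D_-$. The width of the strip exceeds $|\nu_1(\eta)|+|\nu_2(\eta)|$. So the strip contains a character, and with each character $\nu$ it contains $\nu+\nu_1$ or $\nu+\nu_2$. Since $g=e^{\nu_1}+e^{\nu_2}$ has positive coefficients, $(Qg)^ke^\nu\ne0$ for all $k$ and all $\nu$ in the strip.

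Let $f\in P_+A$ solve $(1-Qg)f=e^\nu$. Then $f=\sum_{k<K}(Qg)^ke^\nu+(Qg)^Kf$ for all $K$. The operator $Qg$ lowers the degree in $e^{\la_3}$ by one. Hence every $(Qg)^ke^\nu$ is a homogeneous component of the Laurent polynomial $f$. This is impossible, so $e'$ does not exist. The density statement follows from Theorem \ref{thm1}(1). \qed

\appendix
\section{Cancellation of poles}\label{app}

We prove that $Y_F$ is entire. By \eqref{hom} we may take $w=1$, and we write $z$ for $\la$. For $a\in H^\bullet_T(X,\C)$ put $J_{p,0}=a|_p$ and $J_{p,d}=\big\langle a,[p]/(-1-\psi)\big\rangle^T_{0,2,d}$ for $d\neq0$. Then
\begin{equation}\label{sum}
(2\pi)^{\frac{\dim X}2}(a,Y_F)=\sum_{p,d}e^{\tau\cdot d-\tau|_p(z)}\,J_{p,d}(z)\,F|_p(e^{2\pi\ii z})\prod_{\alpha\in T_p}\Gamma(\alpha(z)).
\end{equation}
By \eqref{poles}, the polar divisor is a union of affine hyperplanes in $z$ defined over $\mathbb Q$. So it suffices to prove that \eqref{sum} is holomorphic near each point $z_0=\sigma/m$, where $\sigma$ is a cocharacter and $m\ge1$. Near $z_0$ the series converges uniformly after multiplication by one polynomial in $z$. It therefore suffices to split it into finite sums, each holomorphic near $z_0$.

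\subsection{An orbifold fibration}
Glue $X\times\C$, with coordinates $(v,t)$, to $[(X\times\C)/\boldsymbol\mu_m]$, with coordinates $(v',t')$, by
\[
t=t'^{-m},\qquad v'=\sigma(t')^{-1}v .
\]
Here $\zeta\in\boldsymbol\mu_m$ acts by $(v',t')\mapsto(\sigma(\zeta)^{-1}v',\zeta t')$. We get a smooth projective orbifold $\mathcal X$, fibred over $\PP(1,m)$. A torus $\widehat T$ with Lie algebra $\tor\oplus\C$ acts on it. In the first chart, $(z,1)$ acts by $z$ on $X$ and with weight $-1$ on the $t$-line. In the second chart it then acts by $z-z_0$ on $X$ and with weight $1/m$ on the $t'$-line. Let $T_0\subset\widehat T$ be the one-dimensional subtorus generated by $(z_0,1)$. It acts trivially on the fibre over $\infty$. Put $g=e^{2\pi\ii z_0}\in T$.

A fixed point $p$ gives a section $s_p$. Its normal bundle is a sum of line bundles of degrees $-\alpha(z_0)$, $\alpha\in T_p$. For such a line bundle, the weights of $H^0$ are $\alpha(z)+k$ with $0\le k\le-\alpha(z_0)$, and those of $H^1$ are $\alpha(z)+k$ with $-\alpha(z_0)<k<0$. Let $f_\alpha\in(0,1]$ be congruent to $\alpha(z_0)$ modulo $\Z$. The inverse Euler class of $H^0-H^1$ is then
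\begin{equation}\label{edge}
\frac{\Gamma(\alpha(z))}{\Gamma(f_\alpha+\alpha(z-z_0))}.
\end{equation}
Equivariant line bundles on $X$ induce line bundles on $\mathcal X$. The resulting pairing of $\tau$ with the curve class $\beta=s_p+d$ is $\tau\cdot\beta=\tau\cdot d-\tau|_p(z_0)$.

\subsection{Localization}
Consider the proper moduli stack of genus zero twisted stable maps \cite{AGV} to $\mathcal X$ of a section class $\beta$, with one ordinary marked point and one $\boldsymbol\mu_m$-point over $\infty$. A $T_0$-fixed map consists of a section and of trees in the fibres over $0$ and $\infty$. In the second chart the section is constant, with value in $X^g$.

At a node joining the section to a tree over $\infty$, the torus $T_0$ acts nontrivially on the first branch and trivially on the second. So this node cannot be smoothed within the $T_0$-fixed locus. Hence the fixed maps with no node over $\infty$ form an open and closed substack $\mathcal M_\beta$ of that locus. It is proper, and it has an evaluation map $\mathrm{ev}_\infty$ to $X^g$.

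Let $\iota\colon X\to\mathcal X$ be the fibre over $0$. For $b\in H^\bullet_{\widehat T}(X^g)$ consider the $\widehat T$-equivariant integral
\[
I_\beta(b)=\int_{[\mathcal M_\beta]^{\rm vir}}\frac{\mathrm{ev}_1^*(\iota_*a)\;\mathrm{ev}_\infty^*(b)}{\mathsf e(N^{\rm vir})},
\]
evaluated at $(z,1)$. Here $N^{\rm vir}$ is the $T_0$-moving part of the deformation theory. Its Euler class is invertible near $(z_0,1)$, and $\mathcal M_\beta$ is proper. So $I_\beta(b)$ is holomorphic near $z_0$. By linearity the same holds if $b$ has coefficients in the ring of holomorphic germs at $z_0$.

We compute $I_\beta(b)$ by virtual localization \cite{GP} for $\widehat T$, as in \cite[Theorem 3.14]{Iri2}. A $\widehat T$-fixed map in $\mathcal M_\beta$ is a section $s_p$ together with a tree of degree $d$ over $0$, and the ordinary marked point lies over $0$. The section contributes the product of the factors \eqref{edge}. The weight $-1$ in $\iota^*\iota_*a=-a$ cancels the weight of the motion of the special point $0$ along the section. If $d=0$, this leaves $a|_p$. If $d\ne0$, the smoothing of the node contributes $(-1-\psi)^{-1}$, and the integral over the trees is $J_{p,d}$. Thus, up to a nonzero constant depending only on $m$,
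\[
I_\beta(b)=\sum_{s_p+d=\beta}J_{p,d}(z)\;b|_p\prod_{\alpha\in T_p}\frac{\Gamma(\alpha(z))}{\Gamma(f_\alpha+\alpha(z-z_0))}.
\]

Finally, decompose $F|_{X^g}$ and $TX|_{X^g}$ into eigenbundles of $g$. The numbers $f_\alpha$ are determined by the eigenvalues, and $\Gamma$ is holomorphic at each of them. So characteristic classes of these bundles give a class $b$ on $X^g$, with coefficients holomorphic near $z_0$, such that
\[
b|_p=e^{-\tau|_p(z-z_0)}\,F|_p(e^{2\pi\ii z})\prod_{\alpha\in T_p}\Gamma(f_\alpha+\alpha(z-z_0))\qquad\text{for all }p .
\]
With this $b$, the series \eqref{sum} equals $\sum_\beta e^{\tau\cdot\beta}I_\beta(b)$. This is the required splitting. \qed

\end{document}
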